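\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dom}[1]{\mathsf{dom}(#1)}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\DFT}{\textup{2\textsf{DFT}}}
\newcommand{\pre}[2]{#1[{:}#2]}

\title[Two-Way Transducers for Continuous Regular Functions]{Synthesis of Deterministic Two-Way Transducers\\ from Continuous Regular Functions of Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{transducers, infinite words, continuity, look-ahead, synthesis}

\begin{document}

\begin{abstract}
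A regular function of infinite words is computable by a Turing machine exactly when it is continuous. Dave, Filiot, Krishna and Lhote, who proved this, conjectured that the Turing machine can always be replaced by a deterministic two-way transducer without look-ahead. Carton and Dou\'eneau-Tabot established the conjecture for rational functions. We prove it for all regular functions, by an effective construction.

We also show that a regular function is uniformly continuous if and only if it is the restriction of a total function computed by such a transducer. Its modulus of continuity is then linear, which settles a second conjecture of Dave et al. Both characterisations come from one theorem: the limits of a regular function can be computed without look-ahead on any $\omega$-regular set of points at which they exist. Along the way we prove that regular functions of finite words are closed under left quotient.
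\end{abstract}

\maketitle

\section{Introduction}

The aim of synthesis is to turn a specification into a device that meets it. Here the specification is a partial function $f$ from infinite words to infinite words. The device receives an input $x\in\dom f$ as a stream and must write $f(x)$ as a stream. Nothing is asked of it outside $\dom f$.

A natural class of specifications is that of \emph{regular functions}, introduced by Alur, Filiot and Trivedi~\cite{AFT12}. They are defined by MSO transducers or, equivalently, by deterministic two-way transducers with $\omega$-regular look-ahead. Such a transducer is not an implementation, because its look-ahead inspects the whole infinite future of the input. Dave, Filiot, Krishna and Lhote~\cite{DFKL22} showed that a regular function can be implemented by a Turing machine if and only if it is continuous. They obtained the analogous equivalence between uniform computability and uniform continuity, and proved both properties \textsc{PSpace}-complete.

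\subsection{Computability with finitely many states}
The machine synthesised in~\cite{DFKL22} has an unbounded working tape, on which it solves a language inclusion problem before writing each letter. A far simpler device is the deterministic two-way transducer with no look-ahead (\DFT), which is a finite automaton that moves in both directions on its input and writes letters as it goes. The conclusion of~\cite{DFKL22} makes two conjectures:
\begin{enumerate}
\item every computable regular function can be implemented by a \DFT;
\item every uniformly continuous regular function has a linear modulus of continuity.
\end{enumerate}
It also asks for a transducer model that captures the uniformly computable regular functions. In the first conjecture, the \DFT{} must be allowed to compute an \emph{extension} of the function, since not every $\omega$-regular language is the domain of a \DFT~\cite{CD22,DGGGK24}.

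\subsection{An example}
Write $\widetilde u$ for the mirror image of $u$. Let $f(x)=0^\omega$ if $x\in\{a,b\}^\omega$ contains both letters infinitely often, and for $u\in\{a,b\}^*$ let
\[
f(u\,\sharp^\omega)=0^{|u|_a}\,\sharp\,\widetilde u\,\sharp^\omega,
\qquad
f(u\,\flat^\omega)=0^{|u|_b}\,\flat\,\widetilde u\,\flat^\omega .
\]
This function is regular and continuous. After reading $u$, the longest word that can safely be written is $0^{\min(|u|_a,|u|_b)}$, and no \DFT{} can keep track of it. A \DFT{} can, however, stay behind. It writes one $0$ for each occurrence of $ab$. If it meets $\sharp$, it goes back and writes one $0$ for each $a$ that is not followed by $b$, and it treats $\flat$ symmetrically.

The example shows two separate tasks. One must select, by finite-state means, a safe part of the output whose length tends to infinity. One must also be able to subtract what has already been written from what is to be written next.

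\subsection{Contributions}
We prove the first conjecture in full. From any continuous regular function $f$, one can construct a \DFT{} that agrees with $f$ on $\dom f$ (Section~\ref{sec:synth}, Theorem~\ref{thm:main}). This also gives exact characterisations, with no extension of the domain (Corollary~\ref{cor:exact}).

We then show that the uniformly continuous regular functions are the regular restrictions of \emph{total} functions computed by \DFT s. Such a transducer writes $i$ letters after reading $O(i)$ letters (Theorem~\ref{thm:uniform}). This provides the requested model and proves the second conjecture.

Both results are instances of a statement which does not assume that $f$ is continuous. If $f$ has a limit at each point of an $\omega$-regular set $X$, then some \DFT{} computes these limits on $X$ (Theorem~\ref{thm:limits}). The regularity of $X$ cannot be dropped (Remark~\ref{rem:sharp}).

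The proof treats the two tasks above separately. For subtraction, we show that if $g$ and $h$ are regular functions of finite words and $g(w)$ is always a prefix of $h(w)$, then $w\mapsto g(w)^{-1}h(w)$ is regular (Section~\ref{sec:quot}, Theorem~\ref{thm:quot}). It follows that the limit of a prefix-monotone regular function is computed by a \DFT{} (Section~\ref{sec:mono}, Theorem~\ref{thm:mono}). For selection, we build a prefix-monotone regular approximation of $f$ (Section~\ref{sec:approx}, Proposition~\ref{prop:approx}). Both steps are organised around \emph{breaks}, the places where the output has no short period. Safe prefixes that end at a break can be detected by an automaton, after a delay. Between breaks the output is predictable, and only its length matters.

\subsection{Related work}
The closest result is the theorem of Carton and Dou\'eneau-Tabot~\cite{CD22} that every continuous \emph{rational} function extends to a function computed by a \DFT. Earlier, the results of Filiot and Winter~\cite{FW21} had covered a subclass of the rational functions. The proof in~\cite{CD22} determinises a one-way transducer by comparing the outputs of its runs. We do not use that construction, but we do use the equivalence between \DFT s and bounded-copy streaming string transducers from the same paper. The functions computed by \DFT s were studied further by Carton, Dou\'eneau-Tabot, Filiot and Winter~\cite{CDFW23}, who showed that \emph{finite} look-ahead can be removed. Dartois, Gastin, Germerie Guizouarn, Govind and Krishna~\cite{DGGGK24} showed that two-way transducers without look-ahead can be made reversible.

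The idea of comparing two transducers only at the ends of the periodic blocks of their output is due to Filiot, Jecker, L\"oding and Winter~\cite{FJLW23}. They proved that equivalent streaming string transducers have bounded delay at those places. Lemma~\ref{lem:align} is a variant of this phenomenon, for which we give a direct proof. The removal of unbounded copying in Section~\ref{sec:mono} is in the spirit of the growth analysis of Dou\'eneau-Tabot, Filiot and Gastin~\cite{DFG20}.

\section{Words, Transducers and Types}\label{sec:prelim}

Alphabets are finite and functions are partial. We write $y[i]$ for the $i$th letter of a word $y$, $\pre yi$ for its prefix of length $i$, and $\preceq$ for the prefix order. If $\beta=\alpha\gamma$, then $\alpha^{-1}\beta=\gamma$. The closure of $D\subseteq\Sigma^\omega$ in the Cantor topology is $\overline D$. It is effectively $\omega$-regular when $D$ is.

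\begin{defi}[Safe words and limits]
Let $f\colon\Sigma^\omega\to\Gamma^\omega$. A word $u\in\Sigma^*$ is \emph{live} if it is a prefix of some word of $\dom f$. A word $\alpha\in\Gamma^*$ is \emph{safe at} $u$ if $\alpha\preceq f(z)$ for all $z\in\dom f$ with $u\preceq z$. We say that $f$ \emph{has a limit} at $x\in\overline{\dom f}$ if arbitrarily long words are safe at prefixes of $x$. These words are then exactly the finite prefixes of one infinite word, denoted $\bar f(x)$.
\end{defi}

If $f$ has a limit at $x$ and $z_n\to x$ with $z_n\in\dom f$, then $f(z_n)\to\bar f(x)$. The function $f$ is \emph{continuous} if it has a limit at every $x\in\dom f$, and in that case $\bar f(x)=f(x)$. It is \emph{uniformly continuous}, with \emph{modulus} $m$, if for all $i$ and all $x,y\in\dom f$, the equality $\pre x{m(i)}=\pre y{m(i)}$ implies $\pre{f(x)}i=\pre{f(y)}i$. It then has a limit at every point of $\overline{\dom f}$.

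As in~\cite{DFKL22}, $f$ is \emph{computable} if a deterministic Turing machine with one-way input and output tapes writes $f(x)$ on each input $x\in\dom f$. It is \emph{uniformly computable} if, moreover, the number of input letters read before $i$ letters are written is bounded by a computable function of $i$. These properties imply continuity and uniform continuity, respectively.

\subsection{Transducers}
An \emph{MSO transducer} with $c\ge1$ copies is given by formulas of monadic second-order logic over the input word. They define the domain, a set of \emph{nodes} among the pairs $(p,i)$ with $p$ an input position and $1\le i\le c$, a labelling of the nodes by output letters, and a linear order on the nodes. For infinite inputs the order must have type $\omega$. The output is the sequence of labels. The functions so defined are the \emph{regular functions} of finite words~\cite{EH01} or of infinite words~\cite{AFT12}. A regular function maps the empty word, if it is in the domain, to itself.

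The \emph{origin} of the node $(p,i)$ is $p$, and its \emph{index} is its rank in the order, counted from $1$. We identify a prefix $\alpha$ of the output with the first $|\alpha|$ nodes. A node is \emph{in} a given factor of the input if its origin lies in that factor, and $\alpha$ \emph{avoids} the factor if it has no node in it.

We use freely the standard effective properties of regular functions of finite words. They include the rational functions, they preserve regular languages under inverse image, and they are closed under composition, pointwise concatenation and definition by regular cases.

A \DFT{} is a deterministic finite automaton with a two-way head on ${\vdash}x$, which writes a finite word on each transition. It has no look-ahead and no acceptance condition. Its output on $x$ is defined if the head position tends to infinity and infinitely many letters are written. The function it computes is regular, continuous and computable, and its domain is recognised by a deterministic B\"uchi automaton~\cite{CD22}.

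A \emph{streaming string transducer} (SST) is a deterministic one-way automaton with a finite set $R$ of registers, which are initially empty. Each transition carries an update $\sigma\colon R\to(\Gamma\cup R)^*$. The SST is \emph{copyless} if, in each update, every register occurs at most once in all the words $\sigma(r)$ together. It is \emph{bounded-copy} if there is a constant that bounds the number of occurrences of any register in $\sigma(r)$, for every $r$ and every composition $\sigma$ of consecutive updates along a run from the initial state.

On finite words, each state has a \emph{final expression} in $(\Gamma\cup R)^*$, which contains each register at most once. The output is the value of the expression of the last state. On infinite words, there is a register $\out$ whose updates have the form $\out:=\out\cdot\beta$ and which occurs nowhere else. The output is the limit of its contents, provided that this limit is infinite.

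\begin{thm}\label{thm:known}
The following hold effectively.
\begin{enumerate}
\item Every regular function of finite words is computed by a copyless SST \cite{AC10}.
\item Over infinite words, \DFT s, copyless SSTs and bounded-copy SSTs compute the same functions \cite[Thm.~3.7]{CD22}.
\end{enumerate}
\end{thm}

\subsection{Types and replacements}\label{sec:types}
Suppose that finitely many MSO transducers, each with at most $c$ copies, and finitely many $\omega$-regular languages are given. Choose $\rho\ge1$ that bounds the quantifier rank of formulas expressing the following:
\begin{enumerate}
\item[(a)] the input belongs to a given domain or language;
\item[(b)] $s$ is a node with a given label; $s$ precedes $t$; $s$ is the first node; $t$ is the successor of $s$;
\item[(c)] $s$ is the first node among those whose origin lies in the set $I$.
\end{enumerate}
Two finite words, or two infinite words, have the same \emph{type}, written $u\equiv v$, if they satisfy the same sentences of rank at most $\rho$. We recall the composition method (see~\cite{Tho97}). There are finitely many types, each is effectively regular, and $\equiv$ is compatible with finite and infinite concatenation. Moreover, cut the input at the origins of $s$ and $t$ and, for (c), at the ends of an interval $I$. The truth of each statement above then depends only on the copies of the nodes, the arrangement of the cuts, the letters at the origins and the types of the pieces.

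Let $K$ be the number of types of finite words. A word of length $K$ has two distinct equivalent prefixes. It is therefore equivalent to a shorter word, and also to arbitrarily long words. Replacing a factor $v$ by $v'\equiv v$ is called a \emph{replacement}, and it is \emph{small} if $|v|,|v'|\le K$.

\begin{lem}\label{lem:repl}
Let $uvy$ be in the domain of one of the transducers, and let $v'\equiv v$. Then $uv'y$ is in the domain. The nodes outside $v$ correspond to the nodes outside $v'$, and the correspondence preserves the properties in \textup{(b)}. In particular:
\begin{enumerate}
\item a prefix of the output that avoids $v$ is still a prefix of the output after the replacement;
\item a small replacement changes the index of a node outside $v$ by at most $cK$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertions hold by compositionality. Item (1) follows because the first node, successors and labels are preserved. For (2), the node keeps its predecessors outside the factor. It has between $0$ and $cK$ predecessors in the factor, both before and after the replacement.
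\end{proof}

\section{Breaks and Left Quotients}\label{sec:quot}

Given $c$ and $K$ as in Section~\ref{sec:types}, we put
\[
\ell=2cK,\qquad L=2\ell+1 .
\]
A word $W$ has \emph{period} $p\ge1$ if $W[i]=W[i+p]$ whenever both letters exist.

\begin{defi}[Breaks and rigid words]
The \emph{window} of a word $y$ at an index $0\le i\le|y|$ is the suffix of $\pre yi$ of length $\min(i,L)$. The index $i$ is a \emph{break} of $y$ if this window is shorter than $L$ or has no period $p\le\ell$. A finite word $\alpha$ is \emph{rigid} if $|\alpha|$ is a break of $\alpha$.
\end{defi}

In particular, the empty word is rigid. The \emph{window of a node} $t$ of index $i$ consists of the last $\min(i,L)$ nodes up to and including $t$. So it is an MSO property of $t$ that its index is a break. We shall use the following consequence of Lemma~\ref{lem:repl}. If the window of $t$ has no node in a replaced factor, then after the replacement the same nodes form the window of $t$, and they spell the same word.

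\begin{lem}\label{lem:breaks}
\begin{enumerate}
\item If a word has the same window at $i$ and at $i'$, where $i$ is a break and $|i-i'|\le\ell$, then $i=i'$.
\item A finite word $\alpha$ has at most one extension by $n$ letters that has no break greater than $|\alpha|$. We denote it by $\ext(\alpha,n)$ when it exists.
\item Let $w\mapsto\alpha_w$ and $w\mapsto1^{n_w}$ be regular functions with the same domain, on which $\ext(\alpha_w,n_w)$ always exists. Then $w\mapsto\alpha_w^{-1}\ext(\alpha_w,n_w)$ is effectively regular.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If the window is shorter than $L$, its length equals both $i$ and $i'$. Otherwise, if $i\neq i'$, the two occurrences overlap and $|i-i'|$ is a period of the window.

(2) It suffices to treat $n=1$. Suppose that the letters $a$ and $b$ both qualify. The last windows $Sa$ and $Sb$ have length $L$ and respective periods $p,p'\le\ell$. Since $L-p-p'\ge1$, we get $a=S[L-p]=S[L-p-p']=S[L-p']=b$.

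(3) The last window of $\alpha_w$ takes finitely many values, each on a regular set of words $w$. For a fixed value, a sequential transducer maps $1^n$ to the appended word, by keeping the current window in its state.
\end{proof}

For the rest of this section, $g$ and $h$ are regular functions of finite words with the same domain, such that $g(w)\preceq h(w)$ for all $w$ in it. Types and constants refer to a pair of MSO transducers for $g$ and $h$.

\begin{lem}[Alignment]\label{lem:align}
The following property of a word $w$, a node $s$ of $g(w)$ and a node $t$ of $h(w)$ is effectively MSO-definable: $s$ and $t$ have the same index, and this index is a break.
\end{lem}
\begin{proof}
Call such a triple $(w,s,t)$ \emph{aligned}. Given any triple, mark the origins of the nodes in the windows of $s$ and $t$. There are at most $2L$ marks. The \emph{profile} of the triple records the letters at the marks and the types of the gaps before, between and after them. It also records, for each successive node of either window, its copy and the mark that is its origin. There are finitely many profiles, and each is MSO-definable. We show that alignment depends only on the profile. The lemma follows, since we can test one triple for each profile that occurs.

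Two triples with the same profile are connected by a sequence of small replacements inside the gaps. Indeed, in both words each gap can be shortened to length less than $K$ by small replacements, and the shortened gaps can then be exchanged one at a time. Throughout this sequence the word stays in the domain, and $s$ and $t$ keep their windows.

Consider one step, from an aligned triple $(w,s,t)$ to $(w',s,t)$. As $g(w)\preceq h(w)$, the two windows spell the same word $W$. By Lemma~\ref{lem:repl}, the new indices $i$ and $i'$ of $s$ and $t$ differ by at most $2cK=\ell$. As $g(w')\preceq h(w')$, the word $h(w')$ has window $W$ at both $i$ and $i'$, and these are breaks. Hence $i=i'$ by Lemma~\ref{lem:breaks}(1).
\end{proof}

Between breaks we only have to subtract lengths. This is done by the usual reweighting of a graph with shortest-path potentials.

\begin{lem}\label{lem:diff}
Let $Y(w)$ and $Z(w)$ be MSO-definable sets of nodes such that $|Y(w)|\ge|Z(w)|$ for all $w$ in a regular language $D$. Then $w\mapsto1^{|Y(w)|-|Z(w)|}$ is effectively regular on $D$.
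\end{lem}
\begin{proof}
Annotate each position of $w\in D$ with the number of nodes of $Y(w)$ having this origin, minus the corresponding number for $Z(w)$. The annotated words form a regular language. Take a trim deterministic automaton for it, with initial state $q_0$, and regard the annotations as weights of transitions.

Every accepting path has non-negative weight, and every state can reach a final state. So the weights of the paths from $q_0$ to a state $q$ have a minimum $\pi(q)$, which is computable. Give each transition from $p$ to $q$ of weight $d$ the new weight $\pi(p)+d-\pi(q)\ge0$. Give each final state $q$ the final weight $\pi(q)-\pi(q_0)$, which is non-negative because $\pi(q)\ge0\ge\pi(q_0)$. The total weight of an accepting path is unchanged. By guessing the annotation and writing the new weights in unary, we obtain an unambiguous one-way transducer for the function.
\end{proof}

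\begin{thm}\label{thm:quot}
Let $g$ and $h$ be regular functions of finite words with the same domain, such that $g(w)\preceq h(w)$ for all $w$ in it. Then $w\mapsto g(w)^{-1}h(w)$ is effectively regular.
\end{thm}
\begin{proof}
Let $b\ge0$ be the last break of $g(w)$. Let $b'$ be the least break of $h(w)$ greater than $b$, or $|h(w)|+1$ if there is none. Since $g(w)\preceq h(w)$, we have $b'>|g(w)|$.

Let $Z$ be the set of nodes of $g(w)$ of index greater than $b$. Let $Y$ be the set of nodes of $h(w)$ of index strictly between $b$ and $b'$, and let $\gamma$ be the suffix of $h(w)$ that starts at index $b'$. The set $Z$ is MSO-definable. If $b>0$, Lemma~\ref{lem:align} defines the node of $h(w)$ of index $b$. Hence $Y$ is MSO-definable too, and $w\mapsto\gamma$ is regular. Now
\[
d=|Y|-|Z|=b'-1-|g(w)|\ge0
\qquad\text{and}\qquad
h(w)=\ext(g(w),d)\cdot\gamma .
\]
We conclude by Lemmas~\ref{lem:diff} and~\ref{lem:breaks}(3).
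\end{proof}

\section{From Monotone Functions to Two-Way Transducers}\label{sec:mono}

A total function $g\colon\Sigma^*\to\Gamma^*$ is \emph{monotone} if $u\preceq v$ implies $g(u)\preceq g(v)$. Its \emph{limit} maps $x\in\Sigma^\omega$ to $\lim_n g(\pre xn)$ when this word is infinite, and is undefined otherwise.

\begin{thm}\label{thm:mono}
From a monotone regular function $g$, one can construct a \DFT{} that computes the limit of $g$.
\end{thm}
\begin{proof}
Let $h(\epsilon)=\epsilon$ and $h(ua)=g(u)^{-1}g(ua)$ for $a\in\Sigma$. By Theorem~\ref{thm:quot}, $h$ is regular. Let $S$ be a copyless SST for $h$, with states $Q$ and registers $R\ne\emptyset$, and put $n=|Q||R|$. Choose $c$ such that $|g(w)|\le c|w|$ for all $w$. Our plan is to append the current value of $h$ to $\out$ at each step, and to make sure that this causes only bounded copying.

The \emph{flow graph} of $S$ has vertex set $Q\times R$. It has an edge labelled $a$ from $(q,r)$ to $(q',r')$ if $S$ goes from $q$ to $q'$ on $a$ with an update $\sigma$ such that $r$ occurs in $\sigma(r')$. A vertex $(q,r)$ is \emph{emitting} if $r$ occurs in the final expression of $q$. Call a register \emph{short} at a given moment if its content has length at most $cn$, and \emph{long} otherwise.

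We claim that if an emitting vertex $(q,r)$ lies on a cycle, then $r$ is short whenever $S$ is in state $q$. Take such a cycle, labelled by a word $v$ with $1\le|v|\le n$. Suppose that $S$ is in state $q$ after reading $u$, and that $r$ holds a word of length $m$. Then $|h(uv^j)|\ge m$ for all $j\ge1$. Therefore
\[
jm\le|g(uv^j)|\le c(|u|+jn)\qquad\text{for all }j,
\]
and so $m\le cn$.

We now define an SST $S'$ over infinite words, with registers $R\cup\{\out\}$. Its state stores the state of $S$, the set of short registers and their contents. Suppose that $S$ moves to $q'$ with update $\sigma$. Let $\tau$ be obtained from $\sigma$ by substituting the stored contents for the short registers. A register $r$ is short after this step exactly when $\tau(r)$ is a word over $\Gamma$ of length at most $cn$. In that case $S'$ stores $\tau(r)$ in its state and sets $r:=\epsilon$. Otherwise it sets $r:=\tau(r)$. It also appends to $\out$ the image under $\tau$ of the final expression of $q'$. After reading $w$, the register $\out$ thus holds $g(w)$.

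It remains to check that $S'$ is bounded-copy. Consider a composition of consecutive updates along a run. A register $r\in R$ that is short at the start does not occur in it. Suppose that $r$ is long. Since $S$ is copyless, at each later moment $r$ occurs at most once in the registers of $R$ taken together. The registers that contain it are long, and they trace a path in the flow graph. By the claim, this path visits no emitting vertex twice. Each visit to an emitting vertex adds one occurrence of $r$ to $\out$, so there are at most $n$ occurrences in all. Theorem~\ref{thm:known}(2) now gives the \DFT.
\end{proof}

\section{A Monotone Approximation of Regular Functions}\label{sec:approx}

Throughout this section, $f\colon\Sigma^\omega\to\Gamma^\omega$ is a regular function, and $X\subseteq\overline{\dom f}$ is an $\omega$-regular set such that $f$ has a limit at every point of $X$. The main case to keep in mind is $X=\dom f$. We prove the following.

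\begin{prop}\label{prop:approx}
One can construct a monotone regular function $g\colon\Sigma^*\to\Gamma^*$ such that $g(w)$ is safe at $w$ for every $w$, and $|g(\pre xn)|\to\infty$ for every $x\in X$.
\end{prop}

Types, breaks and the constants $c,K,\ell,L$ now refer to $X$ and to an MSO transducer for $f$. We put
\[
C=cK(L+1),\qquad k=C+1 .
\]

\subsection{Safety of rigid words}
We show that safety of a rigid word is closely tied to the origins of its nodes. The first lemma says that a safe rigid word has few nodes in the future.

\begin{lem}\label{lem:few}
Let $\alpha$ be rigid.
\begin{enumerate}
\item Let $uvy\in\dom f$ with $v$ finite. Suppose that $\alpha\preceq f(uv'y)$ for all $v'\equiv v$ with $|v'|\le|v|$. Then the prefix $\alpha$ of $f(uvy)$ has at most $C$ nodes in $v$.
\item If $\alpha$ is safe at $u$ and $uy\in\dom f$, then the prefix $\alpha$ of $f(uy)$ has at most $C$ nodes in $y$.
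\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume $\alpha\ne\epsilon$, and we use induction on $|v|$. If $|v|<K(L+1)$, then $v$ contains at most $C$ nodes altogether.

Otherwise, let $t$ be the last node of $\alpha$. The word $v$ has $L+1$ disjoint factors of length $K$, and one of them contains no node of the window of $t$. Replace this factor by a shorter equivalent word, and let $v'$ be what $v$ becomes. The node $t$ keeps its window, and its index changes by at most $cK\le\ell$. By hypothesis $\alpha\preceq f(uv'y)$, so this output has the same window at the break $|\alpha|$ and at the new index of $t$. By Lemma~\ref{lem:breaks}(1), $t$ still has index $|\alpha|$.

The nodes up to $t$ that lie outside $v$ correspond to the nodes up to $t$ that lie outside $v'$. Hence $\alpha$ has as many nodes in $v$ as it has in $v'$. The induction hypothesis applies to $v'$.

(2) Apply (1) to a finite prefix of $y$ that contains all the nodes of $\alpha$ lying in $y$.
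\end{proof}

A word $v$ is \emph{idempotent} if it is non-empty and $v\equiv vv$.

\begin{lem}\label{lem:middle}
Let $uv_1v_2v_3y\in\dom f$, where $v_1\equiv v_2\equiv v_3$ are idempotent. A prefix of the output that avoids $v_1$ and $v_3$ also avoids $v_2$.
\end{lem}
\begin{proof}
Otherwise, the first node among those in $v_1v_2v_3$ lies in $v_2$. Write $v_2=pap'$, where the letter $a$ is its origin. Consider the input $uv_1v_2v_2v_3y$ and the interval $I$ occupied by $v_1v_2v_2v_3$. We have $v_1p\equiv v_1v_2p$ and $p'v_3\equiv p'v_2v_3$. By compositionality for property (c) of Section~\ref{sec:types}, the corresponding node in each of the two copies of $v_2$ is the first node with origin in $I$. This is absurd.
\end{proof}

\begin{defi}[Rounds]
In a word with prefix $uv_1\cdots v_{3k}$, the factor $v_1\cdots v_{3k}$ is a \emph{round} if the \emph{blocks} $v_i$ are idempotent and have the same type, and $uv_1^\omega\in X$.
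\end{defi}

The next lemma is a converse to Lemma~\ref{lem:few}(2), with a delay of one round. A single continuation of the input is enough to certify safety for all continuations. This is where the existence of limits is used.

\begin{lem}\label{lem:safe}
Let $z=uv_1\cdots v_{3k}\,y\in\dom f$, where $v_1\cdots v_{3k}$ is a round. Let $\alpha$ be a rigid prefix of $f(z)$ with at most $C$ nodes in this round. Then $\alpha$ is safe at $uv_1\cdots v_{3k}$.
\end{lem}
\begin{proof}
Let $v=v_1$ and let $E$ be its type. The set $E$ is closed under concatenation. Since $k>C$, the prefix $\alpha$ avoids $v_{i_0}$ for some $i_0\le k$. Put
\[
u'=uv_1\cdots v_{i_0-1},\qquad V_1=v_{i_0}\cdots v_{2k},\qquad V_2=v_{2k+1}\cdots v_{3k}.
\]

Let $V\in E$. If we replace $v_{i_0}$ by $Vv^m$ in $z$, the output still begins with $\alpha$, by Lemma~\ref{lem:repl}(1). As $m$ grows, these inputs converge to $u'Vv^\omega$. This word lies in $X$, because it is equivalent to $uv^\omega$. Hence $\alpha\preceq\bar f(u'Vv^\omega)$, and $\alpha$ is safe at $u'Vv^m$ for all large $m$. We can therefore fix $m\ge1$ such that
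\begin{equation}\label{eq:choice}
\alpha\text{ is safe at }u'Vv^m\text{ for each of the finitely many }V\in E\text{ with }|V|\le|V_1|.
\end{equation}

Now let $y'$ be any word such that $u'V_1V_2y'\in\dom f$. We must show that $\alpha\preceq f(u'V_1V_2y')$. Consider
\[
z'=u'\,V_1\,v^m\,V_2\,y' .
\]
It belongs to $\dom f$, and $\alpha\preceq f(z')$ by~\eqref{eq:choice}. Again by~\eqref{eq:choice}, Lemma~\ref{lem:few}(1) applies to the factor $V_1$ of $z'$. Since $\alpha$ is safe at $u'V_1v^m$, Lemma~\ref{lem:few}(2) applies to the suffix $V_2y'$. So, as a prefix of $f(z')$, the word $\alpha$ has at most $C$ nodes in $V_1$ and at most $C$ nodes in $V_2$.

Each of $V_1$ and $V_2$ consists of at least $k$ blocks. Hence $\alpha$ avoids some block $v_i$ of $V_1$ and some block $v_j$ of $V_2$. The word between these two blocks belongs to $E$. By Lemma~\ref{lem:middle}, $\alpha$ avoids the whole factor
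\[
v_i\cdots v_{2k}\,v^m\,v_{2k+1}\cdots v_j
\]
of $z'$. Replacing this factor by the equivalent word $v_i\cdots v_j$ turns $z'$ into $u'V_1V_2y'$. The output still begins with $\alpha$, by Lemma~\ref{lem:repl}(1).
\end{proof}

\subsection{Checkpoints and anchors}
The \emph{checkpoints} of a finite or infinite word are the following prefixes. We let $w_0=\epsilon$. For $j\ge1$, we let $w_j$ be the shortest prefix that ends with a round lying entirely after $w_{j-1}$, if there is one. We fix such a round and call it the $j$th round. Whether a prefix is a checkpoint depends only on that prefix. We need three simple facts.
\begin{itemize}
\item \emph{The set of end positions of checkpoints is MSO-definable.} Being a round depends only on the types of $u$ and of the $3k$ blocks. The set in question is the unique set $S$ such that a position $p$ is in $S$ exactly when some round ends at $p$ and starts after all the elements of $S$ smaller than $p$.
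\item \emph{Each $w_j$ with $j\ge1$ is live.} It is equivalent to a prefix $uv_1^{3k}$ of a word of $X\subseteq\overline{\dom f}$, and liveness depends only on the type.
\item \emph{Each $x\in X$ has infinitely many checkpoints.} By Ramsey's theorem, $x=uv_1v_2\cdots$ with all the $v_i$ idempotent and of the same type. For every $n$ we have $uv_1\cdots v_n\,v_{n+1}^\omega\equiv x$, so $v_{n+1}\cdots v_{n+3k}$ is a round.
\end{itemize}

For each live word $w$, fix an ultimately periodic word $\xi_w$, depending only on the type of $w$, such that $w\xi_w\in\dom f$.

\begin{defi}[Anchors]
Let $A_0=\epsilon$. For $j\ge1$, let $A_j$ be the longest rigid prefix of $f(w_j\xi_{w_j})$ that has at most $C$ nodes with origin after $w_{j-1}$.
\end{defi}

The anchor $A_j$ exists, because $\epsilon$ is a candidate and every candidate has length at most $c|w_{j-1}|+C$. It depends only on $w_j$.

\begin{lem}\label{lem:anchor}
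The word $A_j$ is safe at $w_j$. For $j\ge1$, every rigid word that is safe at $w_{j-1}$ is a prefix of $A_j$. In particular, $A_{j-1}\preceq A_j$.
\end{lem}
\begin{proof}
The first assertion is trivial for $j=0$. For $j\ge1$ it is Lemma~\ref{lem:safe}, applied to the $j$th round. A rigid word that is safe at $w_{j-1}$ is a prefix of $f(w_j\xi_{w_j})$, and by Lemma~\ref{lem:few}(2) it is a candidate in the definition of $A_j$.
\end{proof}

\begin{lem}\label{lem:anchorreg}
The function that maps a finite word with last checkpoint $w_j$ to $A_j$ is effectively regular.
\end{lem}
\begin{proof}
Cutting a word at its last checkpoint is a regular function. So it suffices to treat inputs $w=w_j$ with $j\ge1$. Distinguishing cases according to the type of $w$, we may assume that $\xi=\xi_w$ is fixed.

The nodes of $A_j$ are defined in $w\xi$ by MSO formulas that have the last position of $w$ as a parameter. Let $\rho'$ bound the rank of these formulas. By compositionality, the set of nodes of $A_j$ that lie in $\xi$ depends only on the rank-$\rho'$ type of $w$. This gives finitely many finite sets, each computable from one input of the corresponding type. All of them therefore lie in a computable prefix $\pre\xi B$.

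Consequently, an MSO transducer produces $A_j$ from the finite word $w\,\pre\xi B$. It evaluates the formulas above, and those of $f$, by using the fixed type of the rest of $\xi$. Composing it with $w\mapsto w\,\pre\xi B$ proves the lemma.
\end{proof}

\subsection{Progress between breaks}
Anchors alone do not suffice, since $\bar f(x)$ may have only finitely many breaks. We show that as long as the anchor does not move, each further round makes one more letter safe. Given $j$, let $i$ be the least number such that $A_i=A_j$, and put
\[
n_j=\max(0,\;j-i-2).
\]

\begin{lem}\label{lem:gap}
Let $z\in\dom f$ with $w_j\preceq z$. Every rigid prefix of $f(z)$ that is longer than $A_j$ has length greater than $|A_j|+n_j$.
\end{lem}
\begin{proof}
We may assume $n_j\ge1$. Let $\beta$ be such a prefix, and let $i<r<j$. If $\beta$ had at most $C$ nodes in the $r$th round, it would be safe at $w_r$ by Lemma~\ref{lem:safe}. Lemma~\ref{lem:anchor} would then give $\beta\preceq A_{r+1}=A_j$, which is false.

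So $\beta$ has at least $C+1$ nodes in each of $j-i-1=n_j+1$ disjoint rounds, all of which lie after $w_i$. The rigid word $A_j=A_i$ is safe at $w_i$. By Lemma~\ref{lem:few}(2), at most $C$ of these nodes belong to the prefix $A_j$ of $f(z)$. Hence
\[
|\beta|-|A_j|\ge(C+1)(n_j+1)-C\ge n_j+1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $G_j=\ext(A_j,n_j)$. For a finite word $w$ with last checkpoint $w_j$, put $g(w)=G_j$.

\emph{Safety.} We have $G_0=\epsilon$, so let $j\ge1$. Take any $z\in\dom f$ that extends $w_j$. There is at least one, as $w_j$ is live. The word $f(z)$ begins with $A_j$, and by Lemma~\ref{lem:gap} none of its next $n_j$ indices is a break. So $G_j$ exists and, by the uniqueness in Lemma~\ref{lem:breaks}(2), it is a prefix of $f(z)$. Thus $G_j$ is safe at $w_j$, and hence at $w$.

\emph{Monotonicity.} If $A_{j+1}=A_j$, then $n_{j+1}\ge n_j$ and so $G_j\preceq G_{j+1}$. Otherwise, $A_{j+1}$ is a rigid prefix of $f(w_{j+1}\xi_{w_{j+1}})$ that is longer than $A_j$. By Lemma~\ref{lem:gap} it is longer than $G_j$, which is a prefix of the same word. So $G_j\preceq A_{j+1}\preceq G_{j+1}$.

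\emph{Growth.} A word $x\in X$ has infinitely many checkpoints. If its anchor changes infinitely often, then $|A_j|\to\infty$. If not, then $n_j\to\infty$. In both cases $|G_j|\to\infty$.

\emph{Regularity.} Put $A_{-1}=\epsilon$. By Lemma~\ref{lem:anchorreg}, the functions $w\mapsto A_j$ and $w\mapsto A_{j-1}$ are regular. By Lemma~\ref{lem:anchor} and Theorem~\ref{thm:quot}, so is $w\mapsto A_{j-1}^{-1}A_j$. The set of words on which this last function has a non-empty value is therefore regular. It follows that the checkpoints at which the anchor changes are MSO-definable, and hence that $w\mapsto1^{n_j}$ is regular. By Lemma~\ref{lem:breaks}(3), $g$ is regular. Each of these steps is effective.
\end{proof}

\section{Synthesising Deterministic Two-Way Transducers}\label{sec:synth}

\begin{thm}\label{thm:limits}
Let $f$ be a regular function of infinite words. Let $X\subseteq\overline{\dom f}$ be an $\omega$-regular set such that $f$ has a limit at every point of $X$. Then one can construct a \DFT{} that maps every $x\in X$ to $\bar f(x)$.
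\end{thm}
\begin{proof}
Let $g$ be given by Proposition~\ref{prop:approx}. For $x\in X$, the words $g(\pre xn)$ are arbitrarily long prefixes of $\bar f(x)$. Apply Theorem~\ref{thm:mono} to $g$.
\end{proof}

\begin{rem}\label{rem:sharp}
One cannot take for $X$ the set of \emph{all} points at which $f$ is continuous. For $u_1,u_2\in\{0,1\}^*$, let $f$ map $u_1\sharp u_2\sharp y$ to $u_1\sharp^\omega$ if $y\in\{a^\omega\}\cup a^*b^\omega$, and to $u_2\sharp^\omega$ if $y\in a^*d^\omega$. This function is regular. Its points of discontinuity are the words $u_1\sharp u_2\sharp a^\omega$ with $u_1\ne u_2$. A \DFT{} that agrees with $f$ at all other points of $\dom f$ must be undefined on these words, because it computes a continuous function. So it is defined on $u_1\sharp u_2\sharp a^\omega$ exactly when $u_1=u_2$. This contradicts the $\omega$-regularity of its domain.
\end{rem}

\subsection{Continuous case}
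We can now prove the first conjecture of~\cite{DFKL22}.

\begin{thm}\label{thm:main}
For a regular function $f$ of infinite words, the following are equivalent:
\begin{enumerate}
\item $f$ is continuous;
\item $f$ is computable;
\item some \DFT{} outputs $f(x)$ on every $x\in\dom f$.
\end{enumerate}
When these hold, a \DFT{} as in \textup{(3)} can be constructed from any transducer that defines $f$.
\end{thm}
\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ were recalled in Section~\ref{sec:prelim}. For $(1)\Rightarrow(3)$, apply Theorem~\ref{thm:limits} with $X=\dom f$.
\end{proof}

By the complexity result of~\cite{DFKL22}, it is therefore \textsc{PSpace}-complete to decide whether a deterministic two-way transducer with prophetic B\"uchi look-ahead can be implemented by a \DFT.

One may also insist that the transducer have exactly the domain of $f$. For the second item below, we use the two-way transducers of~\cite{DGGGK24}, which have a parity acceptance condition and no look-ahead. Such a transducer is \emph{reversible} if it is deterministic and co-deterministic.

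\begin{cor}\label{cor:exact}
Let $f\colon\Sigma^\omega\to\Gamma^\omega$.
\begin{enumerate}
\item $f$ is the function computed by some \DFT{} if and only if $f$ is regular and continuous and $\dom f$ is recognised by a deterministic B\"uchi automaton.
\item $f$ is the function computed by some deterministic (equivalently, reversible) two-way parity transducer if and only if $f$ is regular and continuous.
\end{enumerate}
\end{cor}
\begin{proof}
The conditions are known to be necessary~\cite{CD22,DGGGK24}. We show that they are sufficient.

(1) Let $g$ be given by Proposition~\ref{prop:approx} for $X=\dom f$, and take a complete deterministic B\"uchi automaton for $\dom f$. Put $g'(w)=g(w')$, where $w'$ is the longest prefix of $w$ that leads to an accepting state, or $\epsilon$ if there is none. Then $g'$ is regular and monotone. Its limit equals $f$ on $\dom f$ and is undefined elsewhere. Apply Theorem~\ref{thm:mono}.

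(2) By Theorems~\ref{thm:main} and~\ref{thm:known}(2), a copyless SST computes an extension of $f$. Its product with a deterministic parity automaton for $\dom f$ is a copyless SST with a parity condition that computes exactly $f$. By~\cite{DGGGK24}, every such SST is equivalent to a reversible two-way parity transducer.
\end{proof}

\subsection{Uniformly continuous case}
We first observe that a \DFT{} which is defined everywhere has to write at a linear rate.

\begin{lem}\label{lem:prompt}
Let $T$ be a \DFT{} that computes a total function on $\Sigma^\omega$. There is a computable $\lambda$ such that, on every input and for every $i$, the transducer writes at least $i$ letters before its head first moves beyond position $\lambda i$.
\end{lem}
\begin{proof}
We use the transition monoid of $T$, enriched with output information as in~\cite{DFKL22}. The image of a word records, for each side and state in which $T$ may enter it, whether $T$ leaves it again. If so, it also records on which side and in which state, and whether anything is written in the meantime. Let $\lambda$ be the size of this monoid.

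Suppose that, on some input $x$, fewer than $i$ letters are written before the head moves beyond position $\lambda i$. Split $\pre x{\lambda i}$ into $i$ factors of length $\lambda$. On one of them, nothing is written during this part of the run. That factor has two prefixes $p$ and $pv$, with $v\ne\epsilon$, that have the same image in the monoid. Let $u$ be the prefix of $x$ that precedes the factor.

Replace $pv$ by $pv^m$, for any $m\ge1$. The part of the run under consideration is unchanged outside this word, and it still writes nothing inside it. So $T$ writes fewer than $i$ letters before it first moves beyond $upv^m$. As $m$ is arbitrary, $T$ writes fewer than $i$ letters on $upv^\omega$. This contradicts totality.
\end{proof}

\begin{thm}\label{thm:uniform}
For a regular function $f$ of infinite words, the following are equivalent:
\begin{enumerate}
\item $f$ is uniformly continuous;
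\item $f$ is uniformly computable;
\item $f$ has a modulus of continuity of the form $i\mapsto\lambda i$;
\item $f$ is the restriction of a total function computed by a \DFT.
\end{enumerate}
When these hold, the \DFT{} and $\lambda$ can be computed, and the \DFT{} writes $i$ letters before moving beyond position $\lambda i$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:prompt}, (4) implies (2), (3) and the final assertion about the head position. Each of (2) and (3) implies (1).

Assume (1). We may suppose $\dom f\neq\emptyset$. Let $g$ be the function constructed in Section~\ref{sec:approx} for $X=\overline{\dom f}$, and fix a letter $a\in\Gamma$. Put $g'(w)=g(w)\,a^{d(w)}$, where $d(w)$ is the number of prefixes of $w$ that are not live. This function is regular. It is also monotone, because checkpoints are live, so that $g$ no longer changes once a prefix fails to be live.

On $\overline{\dom f}$, the limit of $g'$ is $\bar f$. Any other infinite word has only finitely many live prefixes, so the limit of $g'$ is defined there as well. Theorem~\ref{thm:mono} gives (4).
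\end{proof}

\begin{rem}
The linear bound in (3) also has a short direct proof, which gives the explicit modulus $i\mapsto(2i+1)K$, with $K$ the number of types for $f$. Suppose that $x,y\in\dom f$ share a prefix of length $(2i+1)K$ and that $\pre{f(x)}i\ne\pre{f(y)}i$. These two output prefixes have $2i$ nodes in total, so both avoid some factor of length $K$ of the common input prefix. Replace this factor, in both inputs, by an arbitrarily long equivalent word. By Lemma~\ref{lem:repl}(1) the mismatch persists, so $f$ is not uniformly continuous. The identity function shows that linear growth cannot be improved.
\end{rem}

\section{Conclusion}

We have shown that a regular function of infinite words which can be implemented at all can be implemented by a deterministic two-way transducer. Uniform continuity corresponds to transducers that are defined on every input, and these run with linear delay.

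The construction is effective, but we have not bounded the size of the transducer it produces. It would be interesting to determine the true cost of removing the look-ahead.

Our arguments also depend on each output letter having a single origin, so that a small change to the input moves the rest of the output by a bounded amount. This fails for polyregular functions. The results of this paper therefore do not address the question, also raised in~\cite{DFKL22}, of deciding continuity for that class.

\end{document}
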